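\documentclass[oneside]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\V{\mathbb{V}}
\def\hf{\mathfrak{h}} \def\E{\mathcal{E}}
\def\Oc{\mathcal{O}} \def\F{\mathcal{F}} \def\Fb{\overline{\mathcal{F}}}
\def\Oell{\mathcal{O}_{\mathrm{ell}}} \def\Fell{\mathcal{F}_{\mathrm{ell}}}
\def\K{\mathsf{K}} \def\Sc{\mathsf{S}} \def\Zc{\mathsf{Z}}
\def\sa{\mathsf{a}} \def\sB{\mathsf{b}} \def\sC{\mathsf{c}} \def\sd{\mathsf{d}}
\def\se{\mathsf{e}} \def\sF{\mathsf{f}} \def\sg{\mathsf{g}}
\def\la{\lambda} \def\La{\Lambda} \def\ze{\zeta} \def\om{\omega} \def\si{\sigma}
\def\wW{\widehat{W}} \def\wH{\widehat{H}}
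\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{A Peter--Weyl theorem for the elliptic $GL(n)$ dynamical quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine the structure and the corepresentation theory of the elliptic $GL(n)$ dynamical quantum group. We place its generators on the elliptic curve and adjoin their derivatives in the spectral parameter. For the resulting $\hf$-Hopf algebroid we prove a Poincar\'e--Birkhoff--Witt theorem, valid also at the poles of the R-matrix, and a Peter--Weyl theorem, in which the regular corepresentation is filtered by tensor products of elliptic exterior powers. The irreducible corepresentations are classified by $n$-tuples of divisors, and their characters are expressed through Kazhdan--Lusztig polynomials. We also prove that Hartwig's $\hf$-Hopf algebroid $\Fell(GL(n))$ has no Haar functional. The place of the Schur orthogonality relations is taken by a homological biorthogonality.
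\end{abstract}
\tableofcontents

\section{Introduction}

Elliptic quantum groups were introduced by Felder \cite{Fe} as tensor categories attached to an elliptic solution of the quantum dynamical Yang--Baxter equation. Etingof and Varchenko \cite{EV} showed that the algebras behind dynamical R-matrices are $\hf$-Hopf algebroids. These are analogs of algebras of functions on groups, so one expects them to carry a harmonic analysis. For the trigonometric dynamical $SU(2)$ this was developed by Koelink and Rosengren \cite{KoRo}, who proved a Peter--Weyl theorem and related the Haar functional to the Askey--Wilson measure.

The elliptic $\hf$-Hopf algebroid was constructed in \cite{KNR} for $GL(2)$, and by Hartwig \cite{H} for $GL(n)$. Special corepresentations lead to elliptic hypergeometric series \cite{KNR,Ro}. To our knowledge, the size of the algebra and its irreducible corepresentations have remained unknown for general $n$. Two problems are posed in \cite[\S8]{H}. The first is to define the algebra over the elliptic curve, so that the zeros and poles of the R-matrix need no special treatment. The second is to develop its harmonic analysis, and in particular to find a Haar functional.

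More is known about modules. Etingof and Moura \cite{EM} embedded the finite-dimensional modules over the quantum affine algebra into Felder's category. Gautam and Toledano Laredo \cite{GTL} classified irreducible modules by elliptic Drinfeld polynomials, and characters and bases were studied in \cite{Zh,KM}. These results do not describe the Hopf algebroid itself.

In this paper we solve the first problem and the second, where the answer concerning the Haar functional turns out to be negative. We impose the RLL relation on the Taylor series of the generators at each point of the curve, and obtain an $\hf$-bialgebroid $\Oell(M(n))$. No residual relations have to be added. We prove that this algebra has the same size as the commutative algebra on the same generators (Theorem \ref{thm:pbw}). Our main result, Theorem \ref{thm:pw}, is the Peter--Weyl formula
\[
\gr\Oell(M(n))\cong\bigoplus_\pi H_\pi\otimes W_\pi^\vee\otimes B_\pi^* .
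\]
Here $\pi$ runs over the finite multisets of elliptic exterior powers, $W_\pi$ and $H_\pi$ are their tensor products in two opposite orders, and $B_\pi$ is a ring of partially symmetric polynomials. We classify the irreducible corepresentations and compute their characters (Theorem \ref{thm:irr}). We prove biorthogonality relations between the $W_\pi$ and thickenings of the $H_\pi$ (Theorem \ref{thm:orth}). The elliptic determinants are not zero divisors, so these results pass to the $\hf$-Hopf algebroid $\Oell(GL(n))$ (Theorem \ref{thm:gl}).

There are three consequences for Hartwig's algebra, which has no derivatives among its generators. It has the expected size whenever the spectral parameters are distinct on the curve (Corollary \ref{cor:pointwise}). After adding the quasi-periodicity relation proposed in \cite{H}, it has the same irreducible corepresentations as $\Oell(GL(n))$ (Theorem \ref{thm:pointwise}). Finally, it has no Haar functional (Theorem \ref{thm:haar}).

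The method is a Schur--Weyl duality with quiver Hecke algebras. The construction of their action from R-matrices, and the use of finite global dimension to obtain exactness, are due to Kang, Kashiwara and Kim \cite{KKK} in the setting of quantum affine algebras. We also rely on the homological theory of these algebras \cite{Ka,BKM,KLM}, which Fujita \cite{Fu} applied to quantum affine algebras. A Peter--Weyl filtration of similar shape was found for classical current groups by Feigin, Khoroshkin and Makedonskyi \cite{FKM}. The main point here is that the elliptic RLL relations, taken with derivatives, present exactly a tensor product over the quiver Hecke algebra. This works for numerical $p$ and $q$, without any twist or limit.

The paper is organized as follows. Section \ref{sec:prelim} contains notation and the results that we quote. The algebra is defined in Section \ref{sec:algebra}. In Section \ref{sec:sw} we prove the Schur--Weyl duality and the Poincar\'e--Birkhoff--Witt theorem. The Peter--Weyl theorem is proved in Section \ref{sec:pw}, and in Section \ref{sec:det} we invert the determinants. Section \ref{sec:hartwig} treats the algebra of \cite{H} and the Haar functional.

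\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\ge2$ and $0<p,q<1$, with $p^aq^b\neq1$ for all nonzero $(a,b)\in\Z^2$. Put
\[
\theta(z)=\prod_{j\ge0}(1-zp^j)(1-p^{j+1}/z),\qquad E(s)=q^s\theta(q^{-2s})=-q^{-s}\theta(q^{2s}).
\]
The function $E$ is odd. Since $q^2$ has infinite order on the curve $\C^\times/p^\Z$, we can fix a set of representatives $\E\subset\C^\times$ with $q^2\E=\E$. We identify $\E$ with the curve, and all divisors are divisors on $\E$.

Let $\hf$ be the Cartan subalgebra of $\mathfrak{sl}_n$, and let $\om(1),\dots,\om(n)$ be the weights of $\C^n$. For $\ze\in\hf^*$ put $\ze_i=\ze(E_{ii}-\frac1n\mathrm{Id})$ and $\ze_{ij}=\ze_i-\ze_j$. The field of meromorphic functions on $\hf^*$ is denoted by $M$. Unadorned tensor products of vector spaces are taken over $\C$. The graded dual of a graded complex vector space $N$ is $N^*$, and the dual of an $M$-vector space $X$ is $X^\vee$.

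\subsection{The elliptic R-matrix}

We use the conventions of \cite{H}. The nonzero entries of Felder's R-matrix $R(\ze,w)$ are
\[
R^{aa}_{aa}=1,\qquad R^{ab}_{ab}=\alpha(\ze_{ab},w),\qquad R^{ba}_{ab}=\beta(\ze_{ab},w)\qquad(a\ne b),
\]
where
\[
\alpha(s,w)=q\,\frac{\theta(w)}{\theta(q^2w)}\,\frac{E(s+1)}{E(s)},\qquad
\beta(s,w)=\frac{\theta(q^2)\theta(q^{-2s}w)}{\theta(q^2w)\theta(q^{-2s})}.
\]
It has the following properties \cite{Fe}, \cite[\S2.2]{H}.
\begin{itemize}
\item[(R1)] It has weight zero, it is unitary, $R(\ze,w)R(\ze,w^{-1})^{(21)}=1$, and
\begin{multline*}
R(\ze,z_2/z_3)^{(23)}R(\ze-h^2,z_1/z_3)^{(13)}R(\ze,z_1/z_2)^{(12)}\\
=R(\ze-h^3,z_1/z_2)^{(12)}R(\ze,z_1/z_3)^{(13)}R(\ze-h^1,z_2/z_3)^{(23)}.
\end{multline*}
\item[(R2)] $R(\ze,1)$ is the flip.
\item[(R3)] Its poles in $w$ are simple and lie in $q^{-2}p^\Z$.
\end{itemize}
Thus $\widetilde R(\ze,w)=\theta(q^2w)R(\ze,w)$ is holomorphic in $w$. We also have
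\begin{equation}\label{eq:albe}
\alpha(s,pw)=q^2\alpha(s,w),\qquad \beta(s,pw)=q^{2(s+1)}\beta(s,w),\qquad \beta(s,q^2)=\alpha(-s,q^2).
\end{equation}

\subsection{Corepresentations}

We refer to \cite{EV} or \cite[\S\S3.1, 5.1, 7.4]{H} for the axioms of $\hf$-bialgebroids, corepresentations and antipodes. An $\hf$-bialgebroid $A$ is bigraded by $\hf^*$ and contains two commuting copies of $M$, whose elements are written $f(\la)$ and $f(\rho)$. A \emph{corepresentation} is an $\hf^*$-graded $M$-vector space $X$ with a coassociative and counital coaction $\Delta:X\to A\widetilde\otimes X$. In the target we have $f(\rho)a\otimes v=a\otimes fv$, and $M$ acts through $f(\la)$. In a homogeneous basis, $\Delta(v_i)=\sum_jt_{ij}\otimes v_j$, and the $t_{ij}$ are called the \emph{matrix elements} of $X$.

The tensor product $X\odot Y$ is defined by
\[
v\odot f(\ze)w=f(\ze-\om)\,v\odot w\qquad\text{for $v$ of weight $\om$},
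\]
and its matrix elements are the products of those of $X$ and $Y$. If $Y$ is finite-dimensional, then $Y^\vee$ is a right corepresentation. Hence $X\otimes Y^\vee$ is a two-sided corepresentation, as is $A$ itself.

\subsection{Quiver Hecke algebras}

Let $D$ be an effective divisor of degree $d$, and let $\langle D\rangle\subset\E^d$ be the set of its orderings. Consider the skew group algebra
\[
\mathbb K_D=\Big(\bigoplus_{\nu\in\langle D\rangle}\C(u_1,\dots,u_d)1_\nu\Big)\rtimes\mathfrak S_d,
\]
where the $1_\nu$ are orthogonal idempotents. Let $s_k$ be the simple transpositions. The \emph{quiver Hecke algebra} $\K_D\subset\mathbb K_D$ is generated by the $1_\nu$, the $u_k$ and the elements $\tau_k$ given by
\begin{equation}\label{eq:tau}
\tau_k1_\nu=\begin{cases}
(u_k-u_{k+1})^{-1}(s_k-1)1_\nu,&\nu_k=\nu_{k+1},\\
(u_k-u_{k+1})s_k1_\nu,&\nu_k=q^2\nu_{k+1},\\
s_k1_\nu,&\text{otherwise}.
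\end{cases}
\end{equation}
This is the algebra of \cite{KL,Rou} for the quiver with arrows $z\to q^2z$. On the support of $D$ this quiver is a union of quivers of finite type $A$.

The algebra $\K_D$ is graded. Its center $\Zc_D=(\bigoplus_\nu\C[u]1_\nu)^{\mathfrak S_d}$ is a polynomial ring in $d$ variables, whose completion is the complete local ring at $D$ of the $d$th symmetric power of the curve. The algebra $\K_D$ is free of finite rank over $\Zc_D$. Over the field of fractions of $\Zc_D$ it becomes $\mathbb K_D$, a matrix algebra of size $d!$.

There is an anti-automorphism $\iota$ of $\K_D$ fixing the generators. We use it to turn a left module $N$ into a right module $N^\iota$, and to regard $N^*$ as a left module. A module is called \emph{nilpotent} if the augmentation ideal $\Zc_D^+$ acts locally nilpotently. Induction from $\K_D\otimes\K_{D'}$ to $\K_{D+D'}$ is written $N\circ N'$.

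A \emph{segment} of length $|\sa|=k$ is a sequence $\sa=(z,q^2z,\dots,q^{2(k-1)}z)$ in $\E$, also regarded as a divisor. Two segments are \emph{linked} if their union is a segment and neither contains the other. Let $\wW(\sa)=\C[y]$ be the $\K_\sa$-module on which $1_\nu$ acts as $1$ for $\nu=(q^{2(k-1)}z,\dots,z)$, every $u_i$ acts as $y$, and every $\tau_i$ acts as $0$. Put $L(\sa)=\wW(\sa)/y\wW(\sa)$.

Order $\E$ so that each $q^2$-orbit is an interval in which $z$ precedes $q^2z$. A \emph{multisegment} $\pi=(\sa_1,\dots,\sa_l)$ is a multiset of segments. We list them by increasing last point, and by decreasing length when the last points agree. The \emph{content} of $\pi$ is the sum of its segments. Let $\mu(\pi)$ be the partition conjugate to the one formed by the lengths. Let $B_\pi\subset\C[y]=\C[y_1,\dots,y_l]$ consist of the polynomials that are symmetric in the variables attached to equal segments. Put
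\[
W(\pi)=L(\sa_1)\circ\dots\circ L(\sa_l),\qquad H(\pi)=L(\sa_l)\circ\dots\circ L(\sa_1).
\]

We call $\pi$ \emph{admissible} if all its segments have length at most $n$. We fix a total order on the multisegments of content $D$ which refines the dominance order on the $\mu(\pi)$, and in which the admissible ones are larger than all others. This is possible because the partitions with at most $n$ parts form an upper set for dominance.

The following theorem collects what we use about $\K_D$.

\begin{thm}\label{thm:K}
Let $\pi$ and $\si$ run over the multisegments of content $D$.
\begin{itemize}
\item[(a)] $W(\pi)$ has an absolutely irreducible head $L(\pi)$, which is also the socle of $H(\pi)\cong W(\pi)^*$. The $L(\pi)$ are pairwise non-isomorphic and exhaust the irreducible nilpotent modules.
\item[(b)] The multiplicity $m_{\pi\si}=[W(\pi):L(\si)]$ is the total dimension of the stalk, at the orbit of quiver representations of type $\pi$, of the intersection complex of the closure of the orbit of type $\si$. It is the value at $1$ of a Kazhdan--Lusztig polynomial of a symmetric group. In particular $m_{\pi\pi}=1$, and $m_{\pi\si}\neq0$ with $\si\ne\pi$ implies $\mu(\si)<\mu(\pi)$.
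\item[(c)] There is a graded $(\K_D,B_\pi)$-bimodule $\wW(\pi)$, free of finite rank over $B_\pi$, with
\[
\wW(\sa_1)\circ\dots\circ\wW(\sa_l)\cong\wW(\pi)\otimes_{B_\pi}\C[y].
\]
Put $\wH(\pi)=\wW(\pi)^*$. In the category of nilpotent modules, the injective hull $I(\pi)$ of $L(\pi)$ has a finite filtration which begins with $\wH(\pi)$ and in which $\wH(\si)$ occurs $m_{\si\pi}$ times. Moreover, $\Ext^i(W(\si),\wH(\pi))$ equals $\C$ for $i=0$ and $\si=\pi$, and vanishes otherwise.
\item[(d)] Let $f_\si$ be a homogeneous primitive idempotent with $f_\si L(\si)\ne0$, and let $\K_D^{\ge\pi}$ be the ideal generated by the $f_\si$ with $\si\ge\pi$. Then $\K_D^{\ge\pi}/\K_D^{>\pi}\cong\wW(\pi)\otimes_{B_\pi}\wW(\pi)^\iota$ as bimodules.
\item[(e)] Each $L(\pi)$ has projective dimension at most $d$.
\item[(f)] $W(\sa,\sB)$ is irreducible unless $\sa$ and $\sB$ are linked. If they are linked, its composition factors are $L(\sa,\sB)$ and $L(\sa\cup\sB,\sa\cap\sB)$, each occurring once.
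\end{itemize}
\end{thm}

Parts (a) and (e) are in \cite{KRa,Mc}, part (b) is in \cite{Ka,Ze}, and part (f) is in \cite[\S4]{KKK}. The last assertion of (b) holds because $\mu_1+\dots+\mu_k$ is the dimension of the kernel of the $k$th power of the quiver operator. Part (c) is the graded dual of results in \cite{Ka,BKM}; recall that graded duality reverses induction products. Part (d) is the affine cell chain of \cite{KLM}, which exists for every total order compatible with (b) by \cite{Kl}.

\section{The algebra $\Oell(M(n))$}\label{sec:algebra}

\begin{dfn}
The algebra $\Oc=\Oell(M(n))$ is generated by two commuting copies of $M$ and by the coefficients of the series
\[
e_{ij}(z;u)=\sum_{r\ge0}e_{ij}^{(r)}(z)\,u^r,\qquad 1\le i,j\le n,\quad z\in\E.
\]
The relations are
\begin{equation}\label{eq:shift}
f(\la)e_{ij}(z;u)=e_{ij}(z;u)f(\la+\om(i)),\qquad f(\rho)e_{ij}(z;u)=e_{ij}(z;u)f(\rho+\om(j)),
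\end{equation}
and, with $w=(z_1/z_2)\exp(u_1-u_2)$,
\begin{equation}\label{eq:RLL}
\sum_{i,j}\widetilde R^{ij}_{aa'}(\la,w)\,e_{ib}(z_1;u_1)e_{jb'}(z_2;u_2)
=\sum_{i,j}\widetilde R^{bb'}_{ij}(\rho,w)\,e_{a'j}(z_2;u_2)e_{ai}(z_1;u_1).
\end{equation}
They are understood coefficientwise.
\end{dfn}

One should think of $e_{ij}(z;u)$ as $e_{ij}(z\exp u)$. The usual FRST computation shows that
\[
\Delta(e_{ij}(z;u))=\sum_ke_{ik}(z;u)\otimes e_{kj}(z;u),\qquad \varepsilon(e_{ij}(z;u))=\delta_{ij}T_{-\om(i)}
\]
make $\Oc$ an $\hf$-bialgebroid. Giving $e_{ij}^{(r)}(z)$ the degree $[z]$, we obtain a grading $\Oc=\bigoplus_D\Oc_D$ by effective divisors, with $\Delta(\Oc_D)\subset\Oc_D\widetilde\otimes\Oc_D$.

Hartwig's algebra $\F=\Fell(M(n))$ has generators $e_{ij}(z)$, $z\in\C^\times$. Its relations are \eqref{eq:shift} and \eqref{eq:RLL} at $u_1=u_2=0$, for all $z_1,z_2\in\C^\times$. At the poles of $R$ these are the residual relations of \cite[\S4]{H}. For $z_1=z_2$ they are empty, by (R2), whereas \eqref{eq:RLL} is not. This is the reason for adjoining derivatives.

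Let $\Fb$ be the quotient of $\F$ by the relation proposed in \cite[\S8]{H}, which we normalize as
\begin{equation}\label{eq:period}
e_{ij}(pz)=q^{2(\la_i-\rho_j)}e_{ij}(z).
\end{equation}

\begin{prop}\label{prop:compare}
The $\hf$-bialgebroid $\Fb$ is presented by the $e_{ij}(z)$, $z\in\E$, and the relations of $\F$ among them. The assignment $e_{ij}(z)\mapsto e_{ij}(z;u)$ defines a homomorphism $\Fb\to\Oc[[u]]$. At $u=0$ it is a morphism of $\hf$-bialgebroids $\jmath:\Fb\to\Oc$.
\end{prop}

\begin{proof}
Relation \eqref{eq:period} is compatible with $\Delta$ and $\varepsilon$. Replace $z_1$ by $pz_1$ in the RLL relation and use \eqref{eq:period}, \eqref{eq:albe} and \eqref{eq:shift}. Apart from the scalar coming from $\theta(q^2w)$, every term on both sides is multiplied on the left by $q^{2(1-\delta_{aa'}+\la_a-\rho_b)}$. If $z_2$ is replaced by $pz_2$, the factor is $q^{2(\delta_{bb'}-1+\la_{a'}-\rho_{b'})}$. This proves the first claim. For the others, put $u_1=u_2=u$ in \eqref{eq:RLL}.
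\end{proof}

\section{Schur--Weyl duality}\label{sec:sw}

\subsection{The action of the quiver Hecke algebra}

For $\nu\in\langle D\rangle$, let $\V_\nu$ be the free $M[[u_1,\dots,u_d]]$-module with basis $v_{\mathbf i}=v_{i_1}\odot\dots\odot v_{i_d}$, where $v_i$ has weight $\om(i)$. We give it the $u$-linear coaction
\[
\Delta(v_{\mathbf i})=\sum_{\mathbf j}e_{i_1j_1}(\nu_1;u_1)\cdots e_{i_dj_d}(\nu_d;u_d)\otimes v_{\mathbf j}.
\]
Modulo any power of the ideal $(u_1,\dots,u_d)$ this is a finite-dimensional corepresentation. Put $\V_D=\bigoplus_\nu\V_\nu$. Let $\V_D^\vee$ be the space of $M$-linear functionals on $\V_D$ that vanish on some power of this ideal.

Define $\check R_k$, from $\V_\nu$ to $\V_{s_k\nu}[(u_k-u_{k+1})^{-1}]$, by
\[
\check R_k\big(f\,\cdots\odot v_{a'}\odot v_a\odot\cdots\big)
=s_k(f)\sum_{i,j}R^{ij}_{aa'}(\ze-\om,w)\,\cdots\odot v_i\odot v_j\odot\cdots .
\]
Here $f\in M[[u]]$, the displayed factors are in positions $k$ and $k+1$, $\om$ is the total weight of the first $k-1$ factors, and $w=(\nu_{k+1}/\nu_k)\exp(u_k-u_{k+1})$. Put $\widetilde R_k=\theta(q^2w)\check R_k$.

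\begin{lem}\label{lem:action}
The assignment $s_k\mapsto\check R_k$ defines an action of $\K_D$ on $\V_D$. It is $M$-linear and preserves weights.
\end{lem}

\begin{proof}
Unitarity gives $\check R_k^2=1$, and the dynamical Yang--Baxter equation is the braid relation. Distant operators commute because $R$ has weight zero. Hence $\mathbb K_D$ acts on $\V_D\otimes_{\C[u]}\C(u)$.

By (R3) and the choice of $\E$, the operator $\check R_k$ preserves $\V_D$ unless $\nu_k=q^2\nu_{k+1}$, in which case it has a simple pole along $u_k=u_{k+1}$. If $\nu_k=\nu_{k+1}$, then $\check R_k\equiv1$ modulo $u_k-u_{k+1}$ by (R2). So the operators \eqref{eq:tau} preserve $\V_D$.
\end{proof}

We regard $\V_D$ as a right $\K_D$-module through $\iota$. Then $\V_D^\vee$ is a nilpotent left module.

\begin{prop}\label{prop:present}
The algebra $\K_D$ acts on $\V_D$ by morphisms of corepresentations, and the map $c(v\otimes\phi)=(1\otimes\phi)\Delta(v)$ is an isomorphism of $M\otimes M$-modules
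\[
\V_D\otimes_{\K_D}\V_D^\vee\longrightarrow\Oc_D .
\]
\end{prop}

\begin{proof}
Let $\widetilde\Oc$ be the algebra defined by \eqref{eq:shift} alone. It is free over $M\otimes M$ on the monomials in the generators. Let $\phi_{\mathbf j,\mathbf r}\in\V_\nu^\vee$ extract the coefficient of $u^{\mathbf r}v_{\mathbf j}$. The elements $v_{\mathbf i}\otimes\phi_{\mathbf j,\mathbf r}$ form a basis of $\V_\nu\otimes_{\C[u]}\V_\nu^\vee$ over $M\otimes M$, and $c$ maps them to the monomials $e^{(r_1)}_{i_1j_1}(\nu_1)\cdots e^{(r_d)}_{i_dj_d}(\nu_d)$. Thus
\[
\widetilde\Oc_D\cong\bigoplus_\nu\V_\nu\otimes_{\C[u]}\V_\nu^\vee .
\]

Multiply \eqref{eq:RLL} by monomials on both sides, and move the R-matrices to the left by \eqref{eq:shift}. This shows that the kernel of $\widetilde\Oc_D\to\Oc_D$ is spanned by the elements
\begin{equation}\label{eq:balance}
g(v)\otimes\phi-v\otimes(\phi\circ g)
\end{equation}
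with $g=\widetilde R_k$. It remains to see that the choice $g=\tau_k$ gives the same span.

On $\V_\nu$ with $\nu_k\ne\nu_{k+1}$, the operators $\widetilde R_k$ and $\tau_k$ differ by a unit of $\C[[u]]$. Suppose that $\nu_k=\nu_{k+1}$, and put $\eta=u_k-u_{k+1}$. Then $\widetilde R_k$ is a unit times $1+\eta\tau_k$, so the relations for $\tau_k$ imply those for $\widetilde R_k$. Conversely, assume the relations for $\eta\tau_k$. As a $\C[u]$-module, $\V_\nu^\vee$ is a direct sum of copies of $\C[u]^*$, so it is divisible. We may therefore write $\phi=\phi'\circ\eta$, and then
\[
\tau_k(v)\otimes\phi=\eta\tau_k(v)\otimes\phi'=v\otimes(\phi'\circ\eta\tau_k)=v\otimes(\phi\circ\tau_k).
\]
This proves the isomorphism. The vanishing of \eqref{eq:balance} in $\Oc_D$ says precisely that $g$ commutes with the coaction.
\end{proof}

\subsection{The structure of $\Oc_D$}

Let $\widehat\Zc$ be the completion of $M\otimes\Zc_D$ at the augmentation ideal. It is a power series ring over $M$ in $d$ variables $t_1,\dots,t_d$.

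\begin{lem}\label{lem:proj}
There is a finitely generated graded projective right $\K_D$-module $P_D$, which is a direct sum of modules of definite $\hf$-weights, such that $\V_D\cong P_D\otimes_{\Zc_D}\widehat\Zc$.
\end{lem}

\begin{proof}
We follow the idea of \cite[\S3]{KKK}. Let $X$ be a weight space of $\V_D$. It is free of finite rank over $\widehat\Zc$, and it is a module over $\widehat\K=\K_D\otimes_{\Zc_D}\widehat\Zc$. The irreducible $\widehat\K$-modules are obtained from the $L(\pi)$ by extension of scalars to $M$. By Theorem \ref{thm:K}(e) and flat base change, every $\widehat\K$-module of finite length has projective dimension at most $d$.

Let $L$ be irreducible and put $X_k=X/(t_1,\dots,t_k)X$. The element $t_{k+1}$ is central, acts injectively on $X_k$, and annihilates $L$. The long exact sequence therefore gives injections $\Ext^i(X_k,L)\to\Ext^{i+1}(X_{k+1},L)$. Hence $\Ext^1(X,L)$ embeds in $\Ext^{d+1}(X_d,L)=0$.

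Since $\widehat\K$ is finite over a complete local ring, $X$ is projective. Since the $L(\pi)$ are absolutely irreducible, $X$ is a direct sum of modules $f_\pi\widehat\K$.
\end{proof}

Put $\Sc_D=\End_{\K_D}(P_D)$. For a nilpotent $\K_D$-module $N$, define the corepresentation
\[
F(N)=\V_D\otimes_{\K_D}N .
\]

\begin{thm}\label{thm:sw}
\begin{itemize}
\item[(i)] There is an isomorphism $\Oc_D\cong M\otimes\Sc_D^*\otimes M$, under which the coproduct is transposed to the multiplication of $\Sc_D$.
\item[(ii)] The functor $X_0\mapsto M\otimes X_0$ is an equivalence from the nilpotent $\Sc_D$-modules to the corepresentations with matrix elements in $\Oc_D$. Every corepresentation of $\Oc$ is a direct sum of these.
\item[(iii)] Under this equivalence $F$ corresponds to $P_D\otimes_{\K_D}-$. It is exact, and $F(N\circ N')\cong F(N)\odot F(N')$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:proj} we have $F(N)=M\otimes(P_D\otimes_{\K_D}N)$ and $\V_D^\vee=P_D^*\otimes M$. Proposition \ref{prop:present} now gives
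\[
\Oc_D\cong M\otimes(P_D\otimes_{\K_D}P_D^*)\otimes M .
\]
The pairing $\langle v\otimes\phi,s\rangle=\phi(sv)$ identifies the middle factor with $C=\Sc_D^*$. Indeed, this is clear for a free module, and it passes to direct summands.

Let $b$ run over a homogeneous basis of $P_D$. Then $\Delta c(v\otimes\phi)=\sum_bc(v\otimes b^*)\otimes c(b\otimes\phi)$, where only finitely many terms are nonzero. So $C$ is a coalgebra over $\C$ with $\langle\Delta c,s\otimes s'\rangle=\langle c,s's\rangle$. This proves (i). It also shows that the left $C$-comodules are the nilpotent $\Sc_D$-modules.

Let $X$ be a corepresentation with matrix elements in $\Oc_D$. Its coaction is a map $X\to M\otimes C\otimes X$. Put $X_0=\{x:\Delta x\in1\otimes C\otimes X\}$. Coassociativity gives $\Delta X\subset M\otimes C\otimes X_0$, so $X_0$ is a $C$-comodule. Applying the counit of $C$, we get a map $X\to M\otimes X_0$, and by the counit axiom it is inverse to multiplication. The weight grading of $X$ is the one given by the weight idempotents of $\Sc_D$, and morphisms preserve $X_0$. Together with $\Oc=\bigoplus_D\Oc_D$, this proves (ii).

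The first two assertions of (iii) are now clear. The summand of $\V_{D+D'}$ given by the concatenated orderings is the completed product of $\V_D$ and $\V_{D'}$, as a corepresentation and as a module over $\K_D\otimes\K_{D'}$. This gives the last assertion.
\end{proof}

\subsection{The Poincar\'e--Birkhoff--Witt theorem}

The ring $\Zc_D$ acts on $\Oc_D$ through $\V_D$. The action is by the operators that lower the order of differentiation.

\begin{thm}\label{thm:pbw}
For every effective divisor $D$ of degree $d$, there is an isomorphism of $M\otimes M\otimes\Zc_D$-modules
\[
\Oc_D\cong(M\otimes M)^{n^{2d}}\otimes\Zc_D^* .
\]
\end{thm}

\begin{proof}
The algebra $\Sc_D$ is a graded direct summand of a matrix algebra over $\K_D$, so it is free over $\Zc_D$. The rank of $P_D$ over $\Zc_D$ equals that of $\V_D$ over $\widehat\Zc$, which is $n^dd!$. Over the field of fractions, $P_D$ is therefore a sum of $n^d$ copies of the irreducible $\mathbb K_D$-module. Hence $\Sc_D$ has rank $n^{2d}$, and we apply Theorem \ref{thm:sw}(i).
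\end{proof}

The degree $D$ part of the commutative polynomial ring in the $e^{(r)}_{ij}(z)$ is dual to $(\End(\C^n)^{\otimes d}[u])^{G}$, where $G$ is the stabilizer of an ordering of $D$. This is also a free $\Zc_D$-module of rank $n^{2d}$. So $\Oc$ has the classical size in every degree.

\begin{cor}\label{cor:pointwise}
If $D$ has no multiple points, then $\jmath:\Fb_D\to\Oc_D$ is injective and $\Fb_D$ is free over $M\otimes M$ of rank $n^{2d}$. The same holds for the component of $\F$ with $d$ given spectral parameters that are distinct modulo $p^\Z$.
\end{cor}

\begin{proof}
Here $\Zc_D$ is generated by the $d$ variables attached to the points of $D$. The submodule $N\subset\V_D^\vee$ annihilated by $\Zc_D^+$ is therefore spanned by the $\phi_{\mathbf j,\mathbf 0}$. The case $\nu_k=\nu_{k+1}$ does not occur, so the proof of Proposition \ref{prop:present} at $u=0$ gives $\Fb_D\cong F(N)$. By exactness, $F(N)$ is the part of $\Oc_D=F(\V_D^\vee)$ annihilated by $\Zc_D^+$. Now apply Theorem \ref{thm:pbw}. By the proof of Proposition \ref{prop:compare}, the given component of $\F$ has the same presentation as $\Fb_D$.
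\end{proof}

\section{The Peter--Weyl theorem}\label{sec:pw}

\subsection{Exterior powers}

For a segment $\sa$ put $\La_\sa=F(L(\sa))$.

\begin{lem}\label{lem:ext}
Let $\sa=(z,\dots,q^{2(k-1)}z)$. Then $\La_\sa$ has a basis $v_I$, indexed by the $k$-element subsets $I\subset\{1,\dots,n\}$, where $v_I$ has weight $\sum_{i\in I}\om(i)$. In particular $\La_\sa=0$ for $k>n$. Its matrix elements are the images of the elliptic minors $\xi_I^J(z)$ of \cite[\S6]{H}.
\end{lem}

\begin{proof}
Let $\nu=(q^{2(k-1)}z,\dots,z)$. By definition, $\La_\sa$ is the quotient of $\V_\nu/(u)\V_\nu$ by the images of the maps $\check R_i:\V_{s_i\nu}\to\V_\nu$. These involve $R(\ze,q^2)$. By \eqref{eq:albe}, the relations imposed on each pair of adjacent factors are
\[
v_a\odot v_a=0,\qquad E(\ze_{ab}+1)\,v_a\odot v_b=E(\ze_{ba}+1)\,v_b\odot v_a .
\]
So a word with a repeated index vanishes, and words with the same set $I$ of indices are proportional.

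Let the $v_I$ be free generators. Send the words with a repeated index to zero, and send
\begin{equation}\label{eq:word}
v_{i_1}\odot\dots\odot v_{i_k}\longmapsto\prod_{r<s}E(\ze_{i_si_r}+1)\,v_I
\end{equation}
otherwise. This map respects the relations, because factors with indices different from $a$ and $b$ do not shift $\ze_{ab}$. The normalization \eqref{eq:word} is the one that defines the minors in \cite[\S6.1]{H}.
\end{proof}

\subsection{Irreducible corepresentations}

We write $W_\pi$, $H_\pi$, $\wH_\pi$, $L_\pi$ and $I_\pi$ for the images under $F$ of $W(\pi)$, $H(\pi)$, $\wH(\pi)$, $L(\pi)$ and $I(\pi)$. By Theorem \ref{thm:sw}(iii),
\[
W_\pi=\La_{\sa_1}\odot\dots\odot\La_{\sa_l},\qquad H_\pi=\La_{\sa_l}\odot\dots\odot\La_{\sa_1}.
\]
In degree $d$ we identify weights with compositions of $d$.

\begin{thm}\label{thm:irr}
We have $L_\pi\neq0$ if and only if $\pi$ is admissible. The $L_\pi$ with $\pi$ admissible form a complete list of pairwise non-isomorphic irreducible corepresentations of $\Oc$, and $L_\pi$ has highest weight $\mu(\pi)$. The Grothendieck ring of finite-dimensional corepresentations is the polynomial ring in the classes $[\La_\sa]$, $|\sa|\le n$, and
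\begin{equation}\label{eq:char}
[L_\pi]=\sum_{\si\text{ admissible}}(m^{-1})_{\pi\si}\prod_{\sa\in\si}[\La_\sa].
\end{equation}
\end{thm}

\begin{proof}
If $\pi$ is not admissible, then $W_\pi=0$ and hence $L_\pi=0$. If $\pi$ is admissible, then Lemma \ref{lem:ext} shows that all weights of $W_\pi$ are at most $\mu(\pi)$, and that $\mu(\pi)$ occurs exactly once. Every other composition factor $L(\si)$ of $W(\pi)$ has $\mu(\si)<\mu(\pi)$, and $L_\si$ is a quotient of $W_\si$. Hence the weight $\mu(\pi)$ occurs in $L_\pi$.

It follows that $P_D$ is a direct sum of modules $f_\pi\K_D$, in which exactly the admissible $\pi$ occur. The irreducible nilpotent $\Sc_D$-modules are therefore the $P_D\otimes_{\K_D}L(\pi)$ with $\pi$ admissible, and Theorem \ref{thm:sw}(ii) gives the classification.

By exactness, $[W_\pi]=\sum_\si m_{\pi\si}[L_\si]$. This system is unitriangular, so the $[W_\pi]$ form a basis and \eqref{eq:char} holds. The ring is commutative because the class of an induction product does not depend on the order of its factors \cite{KL}.
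\end{proof}

In particular, $F$ identifies the tensor category of corepresentations with the quotient of the category of nilpotent quiver Hecke modules by the non-admissible $L(\pi)$. This description involves $p$ and $q$ only through the quiver.

\subsection{The filtration}

Let $\pi$ be admissible of content $D$. Let $\Oc_D^{\le\pi}$ be the span over $M\otimes M$ of the matrix elements of all finite-dimensional corepresentations whose composition factors are among the $L_\si$ with $\si\le\pi$. Define $\Oc_D^{<\pi}$ in the same way. These spaces form a finite exhaustive filtration of $\Oc_D$ by two-sided subcorepresentations.

\begin{thm}\label{thm:pw}
The two-sided corepresentation $\Oc_D^{\le\pi}/\Oc_D^{<\pi}$ has an increasing exhaustive filtration whose associated graded object is $H_\pi\otimes W_\pi^\vee\otimes B_\pi^*$, with trivial coactions on $B_\pi^*$. Thus
\[
\gr\Oell(M(n))\cong\bigoplus_{\pi\text{ admissible}}H_\pi\otimes W_\pi^\vee\otimes B_\pi^* .
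\]
As a left corepresentation, $\Oc_D^{\le\pi}/\Oc_D^{<\pi}$ is isomorphic to $\wH_\pi\otimes W_\pi^\vee$, where $W_\pi^\vee$ is a multiplicity space.
\end{thm}

\begin{proof}
Put $P=P_D$ and $P'=\Hom_{\K_D}(P,\K_D)$. Then $\Sc_D=P\otimes_{\K_D}P'$. Let
\[
\Sc_D^{\ge\pi}=P\otimes_{\K_D}\K_D^{\ge\pi}\otimes_{\K_D}P' .
\]
Every $\si\ge\pi$ is admissible, so $f_\si\K_D$ is a summand of $P$. Hence $\Sc_D^{\ge\pi}$ is the ideal of $\Sc_D$ generated by the projections onto these summands. A module is annihilated by $\Sc_D^{>\pi}$ exactly when it has no composition factor with a label $\si>\pi$. By Theorem \ref{thm:sw}, we get $\Oc_D^{\le\pi}=M\otimes(\Sc_D/\Sc_D^{>\pi})^*\otimes M$.

Since $P$ and $P'$ are projective, Theorem \ref{thm:K}(d) gives
\[
\Sc_D^{\ge\pi}/\Sc_D^{>\pi}\cong X\otimes_{B_\pi}X',\qquad
X=P\otimes_{\K_D}\wW(\pi),\quad X'=\wW(\pi)^\iota\otimes_{\K_D}P' .
\]
Both $X$ and $X'$ are graded summands of free $B_\pi$-modules of finite rank, so they are free. The left coaction on $\Sc_D^*$ is dual to right multiplication, and $(X')^*=P\otimes_{\K_D}\wH(\pi)$. The rank of $X$ over $B_\pi$ is $\dim_MW_\pi$. This proves the last assertion.

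Now filter $X\otimes_{B_\pi}X'$ by the powers of the augmentation ideal $B_\pi^+$. By freeness, the associated graded bimodule is
\[
(X/B_\pi^+X)\otimes(X'/B_\pi^+X')\otimes B_\pi .
\]
By Theorem \ref{thm:K}(c), the first factor is $P\otimes_{\K_D}W(\pi)$. By Theorem \ref{thm:K}(a), the dual of the second is $P\otimes_{\K_D}H(\pi)$. Dualizing and extending scalars completes the proof.
\end{proof}

\begin{example}
For $D=[z]+[q^2z]$ there are two layers. The lower one is spanned by the derivatives of the $2\times2$ minors. In the upper one, $W_\pi$ and $H_\pi$ are the two non-isomorphic orderings of the product of the vector corepresentations at $z$ and $q^2z$, and $B_\pi=\C[y_1,y_2]$.
\end{example}

\subsection{Biorthogonality}

\begin{thm}\label{thm:orth}
Let $\pi$ and $\si$ be admissible. In the category of corepresentations of $\Oc$,
\begin{equation}\label{eq:orth}
\Ext^i(W_\si,\wH_\pi)=\begin{cases}\C,&i=0,\ \si=\pi,\\0,&\text{otherwise.}\end{cases}
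\end{equation}
The injective hull of $L_\pi$ is $I_\pi$. It has a finite filtration in which $\wH_\si$ occurs $m_{\si\pi}=[W_\si:L_\pi]$ times. For every finite-dimensional corepresentation $X$,
\begin{equation}\label{eq:fourier}
[X]=\sum_\pi\Big(\sum_i(-1)^i\dim_\C\Ext^i(X,\wH_\pi)\Big)[W_\pi].
\end{equation}
\end{thm}

\begin{proof}
For admissible $\pi$, the module $f_\pi\K_D$ is a summand of $P_D$. Hence $P_D\otimes_{\K_D}I(\pi)$ is the dual of an indecomposable projective right $\Sc_D$-module, and so $I_\pi$ is the injective hull of $L_\pi$. Moreover, for every nilpotent $N$,
\begin{equation}\label{eq:hom}
\Hom(N,I(\pi))\cong\Hom_\C(f_\pi N,\C)\cong\Hom(F(N),I_\pi).
\end{equation}
The filtration of $I_\pi$ comes from Theorem \ref{thm:K}(c).

The quotient $I(\pi)/\wH(\pi)$ is filtered by modules $\wH(\si)$ with $\si>\pi$, and these $\si$ are admissible. By descending induction, $\wH(\pi)$ has a finite injective resolution by finite sums of modules $I(\si)$ with $\si$ admissible. Applying $F$ and \eqref{eq:hom}, we get $\Ext^i(F(N),\wH_\pi)=\Ext^i(N,\wH(\pi))$. So \eqref{eq:orth} follows from Theorem \ref{thm:K}(c).

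The same resolution shows that the inner sum in \eqref{eq:fourier} is finite and additive in $X$. It is therefore enough to check \eqref{eq:fourier} for $X=W_\si$, where it follows from \eqref{eq:orth}.
\end{proof}

Since $L_\pi\subset H_\pi\subset\wH_\pi\subset I_\pi$, it follows that $W_\pi$ has irreducible head and $H_\pi$ has irreducible socle. Up to a scalar there is a unique nonzero morphism $W_\pi\to H_\pi$, and its image is $L_\pi$.

\section{The elliptic determinant and $\Oell(GL(n))$}\label{sec:det}

\subsection{Centrality}

Let $\sd=(z,\dots,q^{2(n-1)}z)$. The proof of Lemma \ref{lem:ext} remains valid if we put $u_1=\dots=u_n=u$ instead of $u_i=0$. It gives a free $M[[u]]$-module $\widehat\La_\sd$ with one generator $v_{[1,n]}$, of weight zero. Its matrix element $\det(z;u)$ is grouplike, and it is the image in $\Oc[[u]]$ of Hartwig's determinant. We write $\det(z)=\det(z;0)$.

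The next computation is the standard fusion argument, as in \cite{FV} and \cite[\S7.3]{H}. With formal parameters there are no exceptional cases.

\begin{prop}\label{prop:central}
The coefficients of $\det(z;u)$ are central in $\Oc$.
\end{prop}

\begin{proof}
They commute with both copies of $M$, since they have bidegree zero. Let $z'\in\E$, and put $z_k=q^{2(n-k)}z$ and $w_k=(z_k/z')\exp(u-u')$. Consider
\[
\widetilde R_n\cdots\widetilde R_1:\V_{(z',z_1,\dots,z_n)}\to\V_{(z_1,\dots,z_n,z')} .
\]
By the braid relations, it induces a morphism $\Sigma:\V_{(z')}\odot\widehat\La_\sd\to\widehat\La_\sd\odot\V_{(z')}$, where $u'$ is the variable of $\V_{(z')}$.

We apply it to $v_j\odot(v_j\odot v_{a_2}\odot\dots\odot v_{a_n})$, where $j,a_2,\dots,a_n$ are distinct. The first R-matrix fixes $v_j\odot v_j$. At each later step, the term with $\beta$ leaves a second index $j$ in the exterior word, and so vanishes. The remaining term has the coefficient
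\[
\prod_{k=1}^n\theta(q^2w_k)\prod_{k=2}^n\alpha(\ze_{a_kj}+1,w_k)
=\kappa\prod_{a\ne j}\frac{E(\ze_{aj}+2)}{E(\ze_{aj}+1)},
\qquad \kappa=q^{n-1}\theta(q^2w_1)\prod_{k=2}^n\theta(w_k).
\]
By \eqref{eq:word}, the exterior word equals $\Phi(\ze)v_{[1,n]}$, where $\Phi(\ze-\om(j))/\Phi(\ze)$ is exactly the last product over $a\neq j$. Hence $\Sigma(v_j\odot v_{[1,n]})=\kappa\,v_{[1,n]}\odot v_j$ for all $j$.

Since $\Sigma$ is a morphism, $\kappa\,[e_{ij}(z';u'),\det(z;u)]=0$. The factor $\kappa$ is a nonzero element of $\C[[u,u']]$, so it can be cancelled.
\end{proof}

\subsection{Localization}

\begin{prop}\label{prop:nzd}
The element $\det(z)$ is not a zero divisor in $\Oc$. Moreover, $\La_\sd\odot L_\pi\cong L_{\pi+\sd}$ for every admissible $\pi$.
\end{prop}

\begin{proof}
Let $T=\La_\sd\odot-$. This functor is exact and faithful. By Proposition \ref{prop:central}, $\La_\sd$ can be moved past any factor of a tensor product. Hence $TW_\pi\cong W_{\pi+\sd}$ and $TH_\pi\cong H_{\pi+\sd}$. Taking the image of a nonzero morphism $W_\pi\to H_\pi$, we get $TL_\pi\cong L_{\pi+\sd}$.

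\medskip\noindent\textbf{Step 1.}
We show that, for admissible $\si'$,
\begin{equation}\label{eq:bound}
\dim\Hom(W_{\si'},T\wH_\pi)\le\delta_{\si',\pi+\sd}.
\end{equation}
Let $g$ be the rank of the free $B_\pi$-module $\C[y]$. Dualizing Theorem \ref{thm:K}(c) and applying $F$ gives
\[
\wH_{\sa_l}\odot\dots\odot\wH_{\sa_1}\cong\Hom_{B_\pi}(\C[y],\wH_\pi)\cong\wH_\pi^{\oplus g}.
\]
Consider the corresponding product for $\pi+\sd$, and let $y_0$ be the variable of the new factor $\wH_\sd$. The kernel of $y_0$ on $\wH_\sd$ is $\La_\sd$. Moving this factor to the left, we obtain
\[
(T\wH_\pi)^{\oplus g}\cong\Hom_{B_{\pi+\sd}}\big(\C[y_0,y]/(y_0),\wH_{\pi+\sd}\big).
\]
Setting $y_0=0$ maps $B_{\pi+\sd}$ onto $B_\pi$. So $\C[y_0,y]/(y_0)$ is generated by $g$ elements over $B_{\pi+\sd}$, and $(T\wH_\pi)^{\oplus g}$ embeds in $\wH_{\pi+\sd}^{\oplus g}$. Now \eqref{eq:bound} follows from \eqref{eq:orth}.

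\medskip\noindent\textbf{Step 2.}
By \eqref{eq:bound} and the filtration of $I_\pi$, the space $\Hom(W_{\si'},TI_\pi)$ vanishes unless $\si'=\si+\sd$ for some $\si$. In that case its dimension is at most $m_{\si\pi}=\dim\Hom(W_\si,I_\pi)$. Since $T$ is faithful, every morphism $W_{\si'}\to TI_\pi$ has the form $Tf$.

The same holds with $\Oc_D$ in place of $I_\pi$, because $\Oc_D$ is a direct sum of such injectives. Every irreducible corepresentation is a quotient of some $W_{\si'}$. Hence every nonzero subcorepresentation of $T\Oc_D$ contains $TX$ for some nonzero subcorepresentation $X\subset\Oc_D$.

\medskip\noindent\textbf{Step 3.}
Multiplication by $\det(z)$ is a morphism $T\Oc_D\to\Oc_{D+\sd}$. If its kernel is nonzero, then $\det(z)X=0$ for some $X$ as in Step 2. Since $\varepsilon(\det(z))=1$, this gives $\varepsilon(X)=0$. As $\Delta X\subset\Oc\widetilde\otimes X$, the counit axiom gives $X=0$, a contradiction.
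\end{proof}

\begin{dfn}
$\Oell(GL(n))$ is the localization of $\Oc$ at the central grouplike elements $\det(z)$, $z\in\E$.
\end{dfn}

For an admissible $\pi$, let $P_k(\pi)$ be the divisor formed by the first points of its segments of length $k$.

\begin{thm}\label{thm:gl}
The algebra $\Oell(GL(n))$ is an $\hf$-Hopf algebroid. It is the directed union of the two-sided subcorepresentations $\det(z_1)^{-1}\cdots\det(z_r)^{-1}\Oc$. Each of these is a twist of $\Oc$, and so carries the filtration of Theorem \ref{thm:pw}.

Its irreducible corepresentations are in bijection with the $n$-tuples $(P_1,\dots,P_n)$ of divisors on the elliptic curve such that $P_1,\dots,P_{n-1}$ are effective. The tuple $(P_1(\pi),\dots,P_n(\pi))$ corresponds to $L_\pi$, and twisting by $\det(z)^{\pm1}$ changes $P_n$ by $\pm[z]$.
\end{thm}

\begin{proof}
The series $\det(z;u)$ is invertible over the localization. Define $S(e_{ij}(z;u))$ by the cofactor formula of \cite[\S7.4]{H}, with series in place of the generators. By Proposition \ref{prop:compare}, the identities proved there give
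\[
\sum_kS(e_{ik}(z;u))e_{kj}(z;u)=\delta_{ij}=\sum_ke_{ik}(z;u)S(e_{kj}(z;u)).
\]
The remaining steps in \cite[\S7.4]{H} use only these identities and multiply the RLL relation by the inverse matrices. They apply to \eqref{eq:RLL} without change, and show that $S$ extends to an antipode.

By Proposition \ref{prop:nzd}, $\Oc$ embeds in its localization. This gives the directed union. It also shows that the corepresentations of $\Oc$ form a full subcategory, closed under subobjects. A finite-dimensional corepresentation of $\Oell(GL(n))$ belongs to this subcategory after a twist by a product of determinants. The classification now follows from Theorem \ref{thm:irr} and the isomorphisms $\La_\sd\odot L_\pi\cong L_{\pi+\sd}$.
\end{proof}

\section{The algebra $\Fell(GL(n))$}\label{sec:hartwig}

Recall from \cite{H} that $\Fell(GL(n))$ is obtained from $\F$ by inverting the central elements $\det(z)$. Let $\Fb_{GL}$ be its quotient by \eqref{eq:period}. This relation implies $\det(pz)=\det(z)$, so $\jmath$ extends to a morphism $\Fb_{GL}\to\Oell(GL(n))$.

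\subsection{Irreducible corepresentations}

Each $\La_\sa$ is a corepresentation of $\Fb$. We call a morphism \emph{pointwise} if it is a morphism over $\Fb$. By Corollary \ref{cor:pointwise}, in a degree without multiple points every $\Oc$-morphism between corepresentations of $\Fb$ is pointwise.

In this subsection we omit the sign $\odot$, and write $\sa\sB$ for a segment obtained by concatenating $\sa$ and $\sB$. We allow the empty segment, with $\La_\emptyset=M$. The Laplace expansions \cite[\S6.3]{H} state that there are pointwise morphisms
\begin{equation}\label{eq:split}
\La_{\sa\sB}\to\La_\sa\La_\sB\quad\text{(splitting)},\qquad
\La_\sB\La_\sa\to\La_{\sa\sB}\quad\text{(merging)}.
\end{equation}
Their only nonzero matrix entries connect $v_{I\cup J}$ with $v_I\odot v_J$ for disjoint $I$ and $J$, and all these entries are nonzero.

\begin{lem}\label{lem:two}
Let $\pi=(\sa,\sB)$ be admissible. There is a nonzero pointwise morphism $r:W_\pi\to H_\pi$. It is bijective if $\sa$ and $\sB$ are not linked. If they are linked, its kernel and cokernel are isomorphic over $\Fb$ to $\La_{\sa\cap\sB}\La_{\sa\cup\sB}$.
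\end{lem}

\begin{proof}
Let $\sg=\sC\se\sF$ be a segment of length at most $n$. A splitting followed by a merging gives pointwise morphisms
\begin{align*}
i_1&:\La_\sg\La_\se\to\La_{\sC\se}\La_\sF\La_\se\to\La_{\sC\se}\La_{\se\sF},\\
i_2&:\La_\se\La_\sg\to\La_\se\La_\sC\La_{\se\sF}\to\La_{\sC\se}\La_{\se\sF},\\
i_3&:\La_{\se\sF}\La_{\sC\se}\to\La_\se\La_\sF\La_{\sC\se}\to\La_\se\La_\sg .
\end{align*}
They are nonzero, because different terms of the splitting of a basis vector lead to different basis vectors. By Theorem \ref{thm:K}(f), $\La_\se\La_\sg\cong\La_\sg\La_\se$ is irreducible over $\Oc$ and occurs once in $\La_{\sC\se}\La_{\se\sF}$. So $i_1$ and $i_2$ are injective with the same image, and $i_3$ is surjective. Then $i_2^{-1}i_1$ is a pointwise isomorphism, which settles the case where one segment contains the other.

If $\sa$ and $\sB$ are disjoint, the nonzero $\Oc$-morphism $W_\pi\to H_\pi$ is pointwise, since its degree has no multiple points.

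In the remaining case, $\sa=\sC\se$ and $\sB=\se\sF$ with $\sC$, $\se$, $\sF$ nonempty. Put $\sg=\sC\se\sF$, now of any length. Using a splitting and the two cases already treated, we form the pointwise composite
\[
W_\pi=\La_\sa\La_\sB\hookrightarrow\La_\sa\La_\se\La_\sF\cong\La_\se\La_\sa\La_\sF\to\La_\se\La_\sF\La_\sa .
\]
The kernel of the last map is $\La_\se\La_\sg$, which does not have $L_\pi$ as a composition factor. So the composite is nonzero. The quotient of its target by $\La_\sB\La_\sa=H_\pi$ embeds in $\La_\sF\La_\se\La_\sa=H_{(\sa,\se,\sF)}$. By \eqref{eq:orth}, this receives no nonzero morphism from $W_\pi$. Hence the composite takes values in $H_\pi$, and we take it as $r$.

In all cases the image of $r$ is $L_\pi$. The remaining claims follow from Theorem \ref{thm:K}(f). If the segments are linked and their union has length at most $n$, then the kernel of $r$ is the image of $i_2$, and the image of $r$ is the kernel of $i_3$. Otherwise $r$ is bijective.
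\end{proof}

\begin{thm}\label{thm:pointwise}
The morphism $\jmath$ induces a bijection from the irreducible corepresentations of $\Fb$ to those of $\Oell(M(n))$. It also induces a bijection from the irreducible corepresentations of $\Fb_{GL}$ to those of $\Oell(GL(n))$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:two}, the composition factors over $\Fb$ of a product of exterior powers do not depend on the order of the factors. Composing the maps $r$ along a reduced expression of the longest permutation, we obtain a pointwise morphism $W_\pi\to H_\pi$. The kernel of each step is zero or a product of exterior powers whose multisegment $\si$ satisfies $\mu(\si)<\mu(\pi)$. Hence the composite is nonzero on the weight $\mu(\pi)$. Its image is a corepresentation of $\Fb$ which becomes $L_\pi$ over $\Oc$, so it is irreducible.

All other composition factors of $W_\pi$ over $\Fb$ occur in the kernels just mentioned. By induction on $\mu(\pi)$, every composition factor of a product of exterior powers is one of these lifts. An irreducible corepresentation embeds in $\Fb$, and $\Fb$ is spanned by the matrix elements of products of vector corepresentations. So the lifts exhaust the irreducible corepresentations of $\Fb$.

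In particular, $\La_\sd\odot L_\pi\cong L_{\pi+\sd}$ holds over $\Fb$. The same spanning argument shows that every irreducible corepresentation of $\Fb_{GL}$ is a twist of some $L_\pi$ by inverse determinants. Now Theorem \ref{thm:gl} gives the second bijection.
\end{proof}

\subsection{The Haar functional}

Let $A$ be one of the algebras $\Fell(GL(n))$, $\Fb_{GL}$ and $\Oell(GL(n))$. Each maps to $\Oell(GL(n))$, and so contains $M\otimes M$. In the spirit of \cite{KoRo}, a \emph{Haar functional} is an $M\otimes M$-linear map $h:A\to M\otimes M$ which preserves the bigrading and satisfies $h(1)=1$ together with at least one of the conditions
\begin{equation}\label{eq:haar}
(\mathrm{Id}\otimes h)\Delta=\Delta h,\qquad(h\otimes\mathrm{Id})\Delta=\Delta h .
\end{equation}

\begin{thm}\label{thm:haar}
For $n\ge2$, none of the algebras $\Fell(GL(n))$, $\Fb_{GL}$ and $\Oell(GL(n))$ has a Haar functional.
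\end{thm}

\begin{proof}
Write a segment of length $n$ as $\sd=\sa\sB$ with $|\sB|=1$, and put $\pi=(\sa,\sB)$. The Laplace expansions hold in $\F$. So \eqref{eq:split} gives an embedding $\La_\sd\to W_\pi$ and a surjection $H_\pi\to\La_\sd$ over $A$. After twisting by the inverse determinant, we obtain corepresentations $X$ and $Y$ of dimension $n^2$. The first has a vector $x_0\neq0$ with $\Delta x_0=1\otimes x_0$. The second has a surjection $\epsilon:Y\to M$ onto the trivial corepresentation.

Over $\Oc$, both $W_\pi$ and $H_\pi$ are indecomposable, by the remark after Theorem \ref{thm:orth}. Since $\Oc$ embeds in $\Oell(GL(n))$, the corepresentations $X$ and $Y$ are indecomposable over $\Oell(GL(n))$, and hence over $A$.

Suppose that $h$ satisfies the first condition in \eqref{eq:haar}. Choose $\phi\in X^\vee$ of weight zero with $\phi(x_0)=1$. Then $x\mapsto h((1\otimes\phi)\Delta x)$ is a morphism from $X$ to $M\otimes M$, which sends $x_0$ to $1$. The target is a direct sum of trivial corepresentations. So $Mx_0$ is a direct summand of $X$, a contradiction.

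Suppose that $h$ satisfies the second condition. Choose $y\in Y$ of weight zero with $\epsilon(y)=1$, and write
\[
(h\otimes1)\Delta y=\sum_sf_s(\la)\otimes y_s
\]
with $f_s\in M$ linearly independent over $\C$. The invariance of $h$ gives $\Delta y_s=1\otimes y_s$ for each $s$. Applying $\epsilon$, we get $\sum_sf_s(\la)\,\epsilon(y_s)(\rho)=h(1)=1$, so $\epsilon(y_s)\ne0$ for some $s$. Then $Y=\ker\epsilon\oplus My_s$, again a contradiction.
\end{proof}

\section{Concluding remarks}

The Peter--Weyl filtration is proved for the algebra with derivatives. For the algebra of \cite{H} we have determined the size only in degrees without multiple points. We do not determine the kernel of $\jmath$ in the other degrees, although Theorem \ref{thm:pointwise} shows that it does not affect the irreducible corepresentations.

The proofs of Theorems \ref{thm:sw} and \ref{thm:pbw} use only (R1)--(R3) and the fact that the pole has infinite order on the curve. They therefore apply to any R-matrix with these properties, for instance to Belavin's elliptic R-matrix with $\hf=0$. When $q^2$ has finite order on the curve, the quiver is cyclic and Theorem \ref{thm:K}(e) fails. We have not treated that case.

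The numbers $m_{\pi\si}$ also govern the tensor products of fundamental modules over the quantum affine algebra of $\mathfrak{sl}_n$ \cite{KKK}. By \eqref{eq:char}, each irreducible elliptic corepresentation has the same weight multiplicities as the corresponding irreducible module. The matrix elements of the $L_\pi$ include the elliptic minors, and it would be interesting to identify the special functions obtained by pairing them, as was done for symmetric powers in \cite{Ro}.

\begin{thebibliography}{99}

\bibitem{BKM} J.~Brundan, A.~Kleshchev, P.~J.~McNamara, \emph{Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem{EM} P.~Etingof, A.~Moura, \emph{On the quantum Kazhdan--Lusztig functor}, arXiv:math/0203003.

\bibitem{EV} P.~Etingof, A.~Varchenko, \emph{Solutions of the quantum dynamical Yang--Baxter equation and dynamical quantum groups}, Comm. Math. Phys. 196 (1998).

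\bibitem{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, \emph{Peter--Weyl, Howe and Schur--Weyl theorems for current groups}, Selecta Math. 29 (2023).

\bibitem{Fe} G.~Felder, \emph{Elliptic quantum groups}, XIth International Congress of Mathematical Physics (Paris, 1994), arXiv:hep-th/9412207.

\bibitem{FV} G.~Felder, A.~Varchenko, \emph{Elliptic quantum groups and Ruijsenaars models}, J. Stat. Phys. 89 (1997).

\bibitem{Fu} R.~Fujita, \emph{Affine highest weight categories and quantum affine Schur--Weyl duality of Dynkin quiver types}, Represent. Theory 26 (2022).

\bibitem{GTL} S.~Gautam, V.~Toledano Laredo, \emph{Elliptic quantum groups and their finite-dimensional representations}, arXiv:1707.06469.

\bibitem{H} J.~T.~Hartwig, \emph{The elliptic $GL(n)$ dynamical quantum group as an $\hf$-Hopf algebroid}, arXiv:0803.3815.

\bibitem{KKK} S.-J.~Kang, M.~Kashiwara, M.~Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

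\bibitem{Ka} S.~Kato, \emph{Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).

\bibitem{KL} M.~Khovanov, A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem{Kl} A.~Kleshchev, \emph{Affine highest weight categories and affine quasihereditary algebras}, Proc. London Math. Soc. 110 (2015).

\bibitem{KLM} A.~Kleshchev, J.~Loubert, V.~Miemietz, \emph{Affine cellularity of Khovanov--Lauda--Rouquier algebras in type $A$}, J. London Math. Soc. 88 (2013).

\bibitem{KRa} A.~Kleshchev, A.~Ram, \emph{Representations of Khovanov--Lauda--Rouquier algebras and combinatorics of Lyndon words}, Math. Ann. 349 (2011).

\bibitem{KNR} E.~Koelink, Y.~van Norden, H.~Rosengren, \emph{Elliptic $U(2)$ quantum group and elliptic hypergeometric series}, Comm. Math. Phys. 245 (2004).

\bibitem{KoRo} E.~Koelink, H.~Rosengren, \emph{Harmonic analysis on the $SU(2)$ dynamical quantum group}, Acta Appl. Math. 69 (2001).

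\bibitem{KM} H.~Konno, K.~Motegi, \emph{Gelfand--Tsetlin bases for elliptic quantum groups}, arXiv:2408.09712.

\bibitem{Mc} P.~J.~McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. 707 (2015).

\bibitem{Ro} H.~Rosengren, \emph{Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$}, arXiv:1003.3730.

\bibitem{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{Ze} A.~Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Russian Math. Surveys 40 (1985).

\bibitem{Zh} H.~Zhang, \emph{Elliptic quantum groups and Baxter relations}, arXiv:1706.07574.

\end{thebibliography}

\end{document}
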